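\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\theenumi{\roman{enumi}}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cT{\mathcal T}
\newcommand\cE{\mathcal E}
\newcommand\ctn{\cT_n}
\newcommand\bd{\mathbf d}
\newcommand\ctd{\cT_{\bd}}
\newcommand\hd{h_{\bd}}
\newcommand\tS{\widetilde S}
\newcommand\gss{\sigma^2}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}

\begin{document}

\title[Sharp tails for the width and height of random trees]
{Sharp tail bounds for the width and height of conditioned
Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

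\begin{abstract}
We determine the upper tails of the width and height of a critical
Galton--Watson tree with finite variance, conditioned to have $n$ nodes.
For the height we give an asymptotic equivalent, and for the width the
logarithmic asymptotics, at all scales from $\sqrt n$ to $n$. This
identifies the best constants in the sub-Gaussian bounds of
Addario-Berry, Devroye and Janson. We also consider a uniform tree with
arbitrary prescribed degrees. We locate its height up to an explicit
additive error, and give upper and lower tail bounds that differ only by
a shift. A conjecture of Donderwinkel and Khanfir on the product of the
width and the height follows.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\xi$ be a random variable with values in $\{0,1,\dots\}$, and write
$p_k:=\P(\xi=k)$ and $f(s):=\E s^\xi$. Let $\cT$ be the Galton--Watson
tree with offspring distribution $\xi$, and let $\ctn$ be $\cT$
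conditioned to have $n$ nodes; $n$ is always such that this is possible.
The \emph{width} $W(T)$ of a rooted tree $T$ is the size of its largest
generation, and the \emph{height} $H(T)$ is the largest distance from the
root to a node. Except where the degrees are prescribed, we assume
\begin{equation}\label{ass}
 \E\xi=1,\qquad 0<\gss:=\Var\xi<\infty .
\end{equation}

Under \eqref{ass}, Addario-Berry, Devroye and Janson \cite{ADJ} proved
\begin{equation}\label{adj}
 \P\bigl(W(\ctn)\ge x\bigr)\le C_1e^{-c_1x^2/n},\qquad
 \P\bigl(H(\ctn)\ge h\bigr)\le C_2e^{-c_2h^2/n}
\end{equation}
for all $n\ge1$ and $x,h\ge0$. They noted that the limit laws force
$c_1\le2/\gss$ and $c_2\le\gss/2$, and asked for more explicit constants.
Later work has treated other classes of trees: stable offspring
distributions \cite{Kor}, prescribed degrees \cite{AB,BR,AD}, and general
offspring distributions \cite{AD}. In those bounds the constant in the
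exponent is either unspecified or not optimal. We find the true exponents
under \eqref{ass} alone, and then treat the height with no assumption on
the degrees.

The letters $C$ and $c$ stand for positive constants that may change from
line to line and may depend on the law of $\xi$, and $u\asymp v$ means
$cv\le u\le Cv$. Limits are taken as $n\to\infty$ unless stated
otherwise, and $x$ and $h$ are integers. All theorems are proved in
Section~\ref{Spf}.

Let $k_-:=\min\{k\ge1:p_k>0\}$ and $k_+:=\sup\{k:p_k>0\}$, so that
$H(\ctn)\le n/k_-$ and $W(\ctn)\le(1-1/k_+)n+1$. Let
$\Lambda(\theta):=\log\E e^{\theta(\xi-1)}\in[0,\infty]$, and define, for
$\alpha\ge0$,
\begin{align}
 J(\alpha)&:=\sup_{\theta,\theta'\ge0}
 \bigl\{\alpha(\theta+\theta')
 -\max\bigl(\Lambda(-\theta),\Lambda(\theta')\bigr)\bigr\},\label{J}\\
 I(\alpha)&:=\sup_{0<s\le1}
 \Bigl\{(1-\alpha)\log\frac{s}{f(s)}-\alpha\log f'(s)\Bigr\}.\label{I}
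\end{align}
Both functions are convex and vanish at $0$. We shall see that, as
$\alpha\to0$,
\begin{equation}\label{small}
 \frac{I(\alpha)}{\alpha^2}\to\frac{\gss}2,\qquad
 \frac{J(\alpha)}{\alpha^2}\to
 \begin{cases}
 2/\gss&\text{if $\E e^{\theta\xi}<\infty$ for some $\theta>0$},\\
 1/(2\gss)&\text{otherwise}.
 \end{cases}
\end{equation}

\begin{theorem}\label{TW}
Assume \eqref{ass}.
\begin{enumerate}
\item For all $n\ge1$ and $x\ge0$,
\[
 \P\bigl(W(\ctn)>x\bigr)\le C(1+x^2/n)^{3/2}e^{-nJ(x/n)}.
\]
\item If $x/n\to\alpha\in(0,1-1/k_+)$, then
$\log\P\bigl(W(\ctn)>x\bigr)\sim-nJ(\alpha)$.
\item If $x/\sqrt n\to\infty$ and $x/n\to0$, then
\[
 \log\P\bigl(W(\ctn)>x\bigr)\sim
 \log\E\exp\Bigl(-\frac{(x+|Y-x|)^2}{2\gss n}\Bigr),
\]
where $Y:=\sum_{i=1}^n\xi_i\one_{\xi_i>n/x}$ and the $\xi_i$ are
independent copies of $\xi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{TH}
Assume \eqref{ass}.
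\begin{enumerate}
\item For all $n\ge1$ and $h\ge0$,
\[
 \P\bigl(H(\ctn)\ge h\bigr)\le C(1+h^2/n)^{3/2}e^{-nI(h/n)}.
\]
\item There is a continuous function $\kappa:[0,1/k_-)\to(0,\infty)$,
given by \eqref{kappa} below and with $\kappa(0)=2\gss$, such that
\[
 \P\bigl(H(\ctn)\ge h\bigr)\sim\kappa(h/n)\,\frac{h^2}n\,e^{-nI(h/n)}
\]
whenever $h/\sqrt n\to\infty$ and $\limsup h/n<1/k_-$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cbest}
Assume \eqref{ass}, and let $c_W:=\inf_{\alpha>0}J(\alpha)/\alpha^2$ and
$c_H:=\inf_{\alpha>0}I(\alpha)/\alpha^2$. The first bound in \eqref{adj}
holds, with a suitable $C_1$, for every $c_1<c_W$ and for no $c_1>c_W$.
The same is true of the second bound, with $c_2$ and $c_H$.
\end{corollary}

Precise estimates like Theorem~\ref{TH}(ii) were known for special
families. Flajolet, Gao, Odlyzko and Richmond \cite{FGOR} treated the
ranges $h=O(\sqrt{n\log n})$ and $h\asymp n$ under analytic assumptions
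that require an exponential moment, and \L uczak \cite{Luczak} treated
uniform labelled trees. We know of no earlier result that identifies the
exponent for the width for general $\xi$.

\subsection{Trees with given degrees}
Let $\bd=(d_1,\dots,d_n)$ be non-negative integers with sum $m:=n-1$, and
let $\ctd$ be uniform among the plane trees with nodes labelled
$1,\dots,n$ in which node $i$ has $d_i$ children. Every conditioned
Galton--Watson tree, and every simply generated tree, is a mixture of
such trees. In all statements about $\ctd$, \emph{the constants are
absolute}. We exclude paths, and put
\[
 \nu:=\Bigl(\sum_id_i(d_i-1)\Bigr)^{1/2},\qquad \ell:=\frac m\nu,\qquad
 \pi_h:=\binom mh^{-1}\sum_{i_1<\dots<i_h}d_{i_1}\cdots d_{i_h},
\]
with $\pi_h:=0$ for $h>m$. By the bijection of Foata and Fuchs \cite{FF},
$\pi_h$ is the probability that a given leaf has depth at least $h$, and
$\ell$ is the typical order of that depth. Finally, define
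\[
 u_0:=1,\qquad u_{k+1}:=\frac1m\sum_i\bigl(1-(1-u_k)^{d_i}\bigr),\qquad
 \hd:=\min\{k:u_k\le1/\nu\}.
\]
Thus $u_k$ is the probability of survival to time $k$ for the critical
branching process whose offspring law is the empirical law of $\bd$ with
one zero removed.

\begin{theorem}\label{TD}
For every $\bd$ with $\nu>0$, and all $h\ge0$ and $s\ge0$,
\begin{gather}
 \P\bigl(H(\ctd)\ge\hd+C\ell+h\bigr)\le\pi_h\le
 \P\bigl(H(\ctd)\ge h\bigr),\label{sandwich}\\
 \P\bigl(H(\ctd)\le\hd-s\ell\bigr)\le C\exp(-e^{cs}).\label{left}
\end{gather}
Moreover, $\E|H(\ctd)-\hd|\le C\ell$ and $\E H(\ctd)\asymp\hd+\ell$.
\end{theorem}

The closest earlier result is the upper bound of Blanc-Renaudie
\cite{BR}, who conjectured it to be optimal up to constant factors and
additive logarithmic terms. Theorem~\ref{TD} confirms this for the
location of the height (Remark~\ref{RBR}). It also removes the constant
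factor from the location, and replaces the tail by one that is a lower
bound too.

\begin{corollary}\label{CWH}
For every $\bd$ with $n\ge3$ and every $s\ge0$,
\[
 \P\bigl(W(\ctd)H(\ctd)\ge sn\log n\bigr)\le Ce^{-cs}.
\]
The same bound therefore holds for all conditioned Galton--Watson trees
and simply generated trees.
\end{corollary}

Donderwinkel and Khanfir \cite{DK} proved this with $230s^{-2/13}$ on the
right-hand side, and conjectured exponential decay.

\subsection{Remarks on the exponents}
If $\xi$ is Poisson, then $I(\alpha)=\alpha+(1-\alpha)\log(1-\alpha)$ and
$c_H=1/2=\gss/2$. In general $c_H\le I(1)=\log(1/p_1)$, which can be much
smaller than $\gss/2$.

For the width, the limit law may give the wrong constant even for
$x=o(n)$. If $\xi$ has an exponential moment, the logarithm in
Theorem~\ref{TW}(iii) is asymptotic to $-2x^2/(\gss n)$. If instead $p_k$
decays like a power of $k$ and $x\gg\sqrt{n\log n}$, then the event
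$\xi_1=x$ shows that it is asymptotic to $-x^2/(2\gss n)$. In the second
case a single node creates the wide generation, and the only significant
cost is that of dying out in time.

Two things are left open. For the width we determine the exponent but not
the prefactor. At the endpoints $h\sim n/k_-$ and $x\sim(1-1/k_+)n$ we
prove only the upper bounds.

\section{Preliminaries}\label{Sprel}

Let $g$ be the greatest common divisor of the support of $\xi$; then
$n\equiv1\pmod g$. Let $\xi_i$ be independent copies of $\xi$, and
$\tS_j:=\sum_{i=1}^j(\xi_i-1)$. The probability that $q$ independent
copies of $\cT$ have $l$ nodes in total is
\begin{equation}\label{dwass}
 F(q,l):=\frac ql\P(\tS_l=-q),
\end{equation}
see \cite{Pitman}; we set $F(q,l):=0$ for $l\le0$. By the local limit
theorem,
\begin{equation}\label{ptn}
 \P(|\cT|=n)=\frac1n\P(\tS_n=-1)\sim\frac g{\sqrt{2\pi}\,\sigma}n^{-3/2}.
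\end{equation}
We quote from \cite[Lemma 2.1]{ADJ} the bound
\begin{equation}\label{local}
 \P(\tS_l=-q)\le Cl^{-1/2}e^{-cq^2/l},\qquad l\ge1,\ q\ge0.
\end{equation}
We also use the Kolmogorov--Rogozin inequality \cite[Chapter
III]{Petrov}: if $l$ independent integer-valued variables have no atom
larger than $1-\delta$, then their sum has no atom larger than
$C(\delta l)^{-1/2}$.

Let $\Lambda^*(v):=\sup_\theta\{\theta v-\Lambda(\theta)\}$. Since
$\Lambda(-\theta)\sim\gss\theta^2/2$ as $\theta\downarrow0$, we have
$\Lambda^*(-v)\sim v^2/(2\gss)$ as $v\downarrow0$.

\begin{lemma}\label{Ltilt}
For $0\le\theta\le1$, $l\ge1$ and all $q$,
\begin{equation}\label{tiltup}
 \P(\tS_l=-q)\le Cl^{-1/2}e^{-\theta q+l\Lambda(-\theta)}.
\end{equation}
If $\delta>0$ is fixed, $l$ is large, $0\le q\le(1-\delta)l$ and
$q\equiv l\pmod g$, then
\begin{equation}\label{tiltlow}
 \P(\tS_l=-q)\ge c(\delta)\,l^{-1/2}e^{-l\Lambda^*(-q/l)}.
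\end{equation}
\end{lemma}

\begin{proof}
If $\P_\theta$ gives $\xi_i$ the law proportional to $p_ke^{-\theta k}$,
then $\P(\tS_l=-q)=e^{-\theta q+l\Lambda(-\theta)}\P_\theta(\tS_l=-q)$.
The Kolmogorov--Rogozin inequality gives \eqref{tiltup}. For
\eqref{tiltlow}, choose $\theta\ge0$ with $\E_\theta\tS_l=-q$. Then
$\theta$ stays in a compact interval. The tilted laws have densities with
respect to the law of $\xi$ that are uniformly bounded above, and
uniformly bounded below on finite sets. Hence the local limit theorem
holds uniformly for them.
\end{proof}

\begin{lemma}\label{LJ}
In \eqref{J} we may require $\Lambda(\theta')\le\Lambda(-\theta)$. For
small $\alpha$ the supremum is attained at such a pair with
$\theta+\theta'\asymp\alpha$, and the limit for $J$ in \eqref{small}
holds.
\end{lemma}

\begin{proof}
The function $\Lambda(-\theta)$ increases continuously to $\infty$. If
$\Lambda(-\theta)<\Lambda(\theta')<\infty$, we gain by increasing
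$\theta$. Next, $\Lambda(\theta)\ge c\min(\theta^2,|\theta|)$, so for
small $\alpha$ only pairs with $\theta+\theta'\le C\alpha$ matter, and the
supremum is attained by semicontinuity. If $\xi$ has an exponential
moment, then $\Lambda(\theta)\sim\gss\theta^2/2$ on both sides of $0$.
Otherwise we must take $\theta'=0$. This gives \eqref{small} for $J$, and
at the maximum $\theta+\theta'\ge J(\alpha)/\alpha\ge c\alpha$.
\end{proof}

As in \cite{ADJ}, we study the width through breadth first search. For
$\cT$, the queue has length $Q_j=1+\tS_j$ after $j$ steps, and it first
becomes empty at time $|\cT|$. At the time when the search starts a
generation, $Q_j$ is the size of that generation. These times are at most
$W$ apart, so
\begin{equation}\label{queue}
 W\le\max_jQ_j,\quad\text{and}\quad
 W>x\text{ if $Q_j>x$ for $x$ consecutive values of $j$}.
\end{equation}
By the cycle lemma, the queue of $\ctn$ is obtained by conditioning the
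walk on $\tS_n=-1$ and shifting its steps cyclically so that it starts at
its first minimum. The value $\tS_j$ then becomes $\tS_j-\min\tS$ or
$\tS_j-\min\tS+1$. The same holds for $\ctd$, with the steps $d_i-1$ in
uniformly random order.

\section{A leaf-stripping code}\label{Scode}

This section concerns $\ctd$. Node $i$ \emph{owns} $d_i$ ordered
\emph{slots}, one for each child, so there are $m$ slots. By the cycle
lemma, a set $V$ of labelled nodes with prescribed degrees can be
arranged in
\begin{equation}\label{count}
 q\,(|V|-1)!,\qquad\text{where }q:=|V|-\sum_{i\in V}d_i\ge1,
\end{equation}
ways as an ordered forest of $q$ plane trees. In particular, $\ctd$ takes
$m!$ values. For a tree or forest, let $N_k$ be the number of nodes that
have a descendant $k$ generations below them.

Given an ordering $s_1,\dots,s_m$ of the slots, let $\Phi(j)$ be the
number of distinct owners of $s_1,\dots,s_j$, and let $R(j):=j-\Phi(j)$.
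List the nodes as $v_0,\dots,v_m$: first the non-leaves, in order of
first appearance as owners, and then the leaves, by increasing label.
Make $v_0$ the root and put $v_j$ in slot $s_j$. The owner of $s_j$
precedes $v_j$ in the list, so this gives a tree. The construction is a
version, read backwards, of the queue-based Pr\"ufer code of Deo and
Micikevi\v cius \cite{DM}.

\begin{lemma}\label{Lcode}
A uniform ordering gives the tree $\ctd$. The numbers $M_k:=N_k-1$
satisfy
\begin{equation}\label{orbit}
 M_0=m,\qquad M_{k+1}=\Phi(M_k)-1\quad(0\le k\le H),\qquad M_H=0.
\end{equation}
Moreover, $\P(H\ge h)\ge\P(R(h)=0)=\pi_h$ for $h\le m$.
\end{lemma}

\begin{proof}
Let $A_k$ be the set counted by $N_k$. Then $A_{k+1}$ consists of the
parents of the non-root nodes in $A_k$. If $A_k=\{v_0,\dots,v_{M_k}\}$,
these are the owners of $s_1,\dots,s_{M_k}$, namely
$v_0,\dots,v_{\Phi(M_k)-1}$. Induction gives \eqref{orbit}.

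By \eqref{count}, it is enough for the first claim to recover the
ordering from the tree. Suppose that we know $v_j$, and hence $s_j$, for
all $j>M_{k+1}$. This is so for $k=0$, since these nodes are the leaves.
A node in $A_{k+1}\setminus A_{k+2}$ has no child in $A_{k+1}$, so the
positions of all its slots are known. We therefore know the order in
which such nodes first appear, and thus $v_j$ for all $j>M_{k+2}$.

Finally, $m!\,\pi_h/(m-h)!$ is the number of sequences of $h$ slots with
distinct owners, and if $R(h)=0$ then $v_h$ has depth $h$.
\end{proof}

The next inequality gives the upper tail with no loss in the exponent.

\begin{lemma}\label{Lspine}
For all integers $h,k\ge0$ and $L\ge1$,
\[
 \P\bigl(H(\ctd)\ge h+k+L-1\bigr)\le\pi_h\E N_k(\ctd)/L.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_V$ be a uniform forest on $V$, with $q$ trees. We first
show that
\begin{equation}\label{mono}
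 \E N_k(\mathcal F_{V\setminus\{i\}})\le\E N_k(\mathcal F_V)
 \qquad\text{if $i\in V$ and $d_i\ge1$}.
\end{equation}
Delete $i$ from $\mathcal F_V$, let its first child take its place, and
append the subtrees of its other children as new trees. This does not
increase $N_k$. To undo the operation we insert $i$ as the parent of any
node in the first $q$ trees. So each forest on $V\setminus\{i\}$ arises
with probability proportional to the total size of its first $q$ trees.
The average of this weight over all permutations of the trees is the same
for every forest. Since $N_k$ is invariant under such permutations,
\eqref{mono} follows.

Now let $h\le m$, and call a tree \emph{tall} if its height is at least
$k+L-1$. We count the pairs $(T,v)$ where $v$ has depth $h$ in $T$ and
the subtree at $v$ is tall. Such a pair amounts to a sequence of $h$
slots with distinct owners, which describes the path to $v$, together
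with a forest on the set $V$ of the other $n-h$ nodes whose first tree is
tall. By \eqref{count} and symmetry, the number of these forests is
$(m-h)!$ times the expected number of tall trees in $\mathcal F_V$. A
tall tree contributes at least $L$ to $N_k$. By \eqref{mono}, that
expectation is thus at most $\E N_k(\ctd)/L$. Multiply by the number
$m!\,\pi_h/(m-h)!$ of slot sequences, and divide by $m!$.
\end{proof}

It remains to compare \eqref{orbit} with a deterministic iteration. For
real $j\in[0,m]$, let
\[
 a(j):=\sum_i\bigl(1-(1-j/m)^{d_i}\bigr),\qquad r(j):=j-a(j),\qquad
 w(j):=\min\bigl(a(j),r(j)\bigr),
\]
so that $mu_{k+1}=a(mu_k)$. Both $a$ and $r$ are increasing and
$1$-Lipschitz. Since $a$ is concave and $r''$ is decreasing, $a(j)/j$ and
$r(j)/j^2$ are decreasing, while $r(j)/j$ is increasing. For $d\ge2$ and
$u\in[0,1]$ we have $(1-u)^d-1+du\asymp\min(d^2u^2,du)$, by Taylor's
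formula for $u\le1/d$ and by convexity for larger $u$. Hence
\begin{equation}\label{rsize}
 r(mu)\asymp\sum_{i:\,d_i\ge2}\min(d_i^2u^2,d_iu).
\end{equation}
We have $\ell\ge1$ and $\max_id_i\le\sqrt2\,\nu$, so
\begin{equation}\label{rlow}
 r(\ell)\asymp1,\qquad r(j)\ge cj/\ell\quad(\ell\le j\le m).
\end{equation}

\begin{lemma}\label{Lconc}
We have $\pi_h\le Ce^{-cr(h)}$ for $h\le m$. For every $t\ge1$ there is
an event $\cE_t$, of probability at least $1-Ce^{-ct}$, on which
\begin{equation}\label{Et}
 |\Phi(j)-a(j)|\le C\bigl(t+t^{1/4}w(j)^{3/4}\bigr),\qquad j=0,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
Let $(G,y)$ be either $(\Phi,a)$ or $(R,r)$; in both cases $G$ is
increasing. We claim that
\begin{equation}\label{bern}
 \P\bigl(|G(j)-y(j)|>\eps y(j)\bigr)\le Ce^{-c\eps^2y(j)},
 \qquad0<\eps\le1.
\end{equation}
As in \cite{BR}, we order the slots by independent continuous marks,
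which we take uniform on $[0,1]$. Let $B(u)$ be the number of marks in
$[0,u]$. Then $G(B(u))$ has mean $y(mu)$. It is a sum of independent
variables $X=\min(\beta,1)$ or $X=(\beta-1)_+$, with $\beta$ binomial
$(d_i,u)$. Each of these satisfies
\[
 \log\E e^{\theta(X-\E X)}\le C\theta^2\E X,\qquad|\theta|\le1/2.
\]
This is standard for $\beta$ and for $\min(\beta,1)$. Let
$X=(\beta-1)_+$ and $d_i\ge2$. If $d_iu\le1$, use
$\E X^2e^X\le C(d_iu)^2\le C\E X$. If $d_iu>1$, apply the Cauchy--Schwarz
inequality to $X=\beta-\min(\beta,1)$, noting that $\E X\asymp d_iu$.
Chernoff's bound now gives the analogue of \eqref{bern} for $G(B(u))$.
Let $u_\pm:=\min\{1,(1\pm\eps/8)j/m\}$. Then $B(u_-)\le j\le B(u_+)$ with
probability at least $1-2e^{-c\eps^2j}$. Also $y(j)\le j$, and
$|y(mu_\pm)-y(j)|\le\eps y(j)/3$ because $y(j)/j^2$ decreases. This
proves \eqref{bern}, and the bound on $\pi_h=\P(R(h)=0)$ follows.

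For each integer $i\ge t$, apply \eqref{bern} with $\eps=(t/i)^{1/4}$ to
the first and the last $j$ with $i\le y(j)<i+1$, if there are any. The
total probability of failure is at most
$\sum_{i\ge t}Ce^{-c\sqrt{ti}}\le Ce^{-ct}$. If there is no failure,
monotonicity gives $|G(j)-y(j)|\le C(t+t^{1/4}y(j)^{3/4})$ for all $j$.
(If $y(j)<\lceil t\rceil$, compare with the first index at which
$y\ge\lceil t\rceil$; if there is none, use $G(m)=y(m)$.) Since
$|\Phi-a|=|R-r|$, we obtain \eqref{Et}.
\end{proof}

\begin{lemma}\label{Lorbit}
On $\cE_t$ we have $N_{\hd}\le Ct\ell$ and $u_H\le Ct/\nu$.
\end{lemma}

\begin{proof}
Let $L:=At\ell$, where $A$ is a large absolute constant, and let $k_0$ be
the first $k$ with $a(M_k)<L$. For $k<k_0$, \eqref{rlow} gives
$w(M_k)\ge c\,a(M_k)/\ell\ge cAt$. So by \eqref{orbit} and \eqref{Et},
\[
 |M_{k+1}-a(M_k)|\le\eps_kw(M_k),\qquad
 \eps_k:=C\bigl(t\ell/a(M_k)\bigr)^{1/4}\le\tfrac12 .
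\]
In particular, $M_{k+1}$ is within a factor $2$ of $a(M_k)$, and
$M_k-M_{k+1}\ge r(M_k)/2$. Using $w(j)/a(j)\le2r(j)/j$ and
$1-y\le4(1-y^{1/4})$, we get
\[
 \Bigl|\log\frac{M_{k+1}}{a(M_k)}\Bigr|
 \le8\eps_k\Bigl(1-\frac{M_{k+1}}{M_k}\Bigr)
 \le C(t\ell)^{1/4}\bigl(M_{k+1}^{-1/4}-M_k^{-1/4}\bigr).
\]
Since $a(j)$ increases and $a(j)/j$ decreases, applying $a$ does not
increase distances on the logarithmic scale. The errors therefore add,
and their sum telescopes:
\[
 |\log(M_k/(mu_k))|\le CA^{-1/4}\le1,\qquad k\le k_0.
\]
It follows that $mu_{k_0+1}\le e\,a(M_{k_0})\le eL$. Since $M_{k_0}\ge1$,
we have $H>k_0$, and hence $u_H\le eL/m$. Finally, \eqref{Et} gives
$M_{k_0+1}\le2L$. Thus $M_k\le\max(emu_k,2L)$ for every $k$, and
$mu_{\hd}\le\ell$.
\end{proof}

\section{Proofs}\label{Spf}

\begin{proof}[Proof of Theorem \ref{TW}(i)]
We may assume $x\ge1$. Take $\theta,\theta'\ge0$ with
$\Lambda(\theta')\le\Lambda(-\theta)$ and $\gamma:=\theta+\theta'>0$, and
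let $z:=e^{-\Lambda(-\theta)}$. Then $z^je^{-\theta Q_j}$ is a martingale
and $z^je^{\theta'Q_j}$ is a supermartingale. Their difference is
non-negative up to time $|\cT|$. With $\tau:=\min\{j:Q_j>x\}$, optional
stopping gives
\begin{equation}\label{stop}
 \E\bigl(z^\tau e^{-\theta Q_\tau}(e^{\gamma Q_\tau}-1);\,
 \tau<|\cT|\bigr)\le e^\gamma-1.
\end{equation}
By \eqref{queue} and the Markov property,
\begin{equation}\label{markov}
 \P\bigl(W(\cT)>x,\,|\cT|=n\bigr)\le
 \E\bigl(F(Q_\tau,n-\tau);\,\tau<|\cT|\bigr).
\end{equation}
Chernoff's bound gives $F(q,l)\le e^{-\theta q}z^{-l}$. So \eqref{markov}
is at most
\[
 z^{-n}\frac{e^\gamma-1}{e^{\gamma(x+1)}-1}\le z^{-n}e^{-\gamma x}.
\]
Optimizing and using \eqref{ptn}, we get
$\P(W(\ctn)>x)\le Cn^{3/2}e^{-nJ(x/n)}$. This suffices when
$x\ge\delta n$, for any fixed $\delta>0$. The case $x\le\sqrt n$ is
trivial by \eqref{small}.

Let $\sqrt n\le x\le\delta n$ with $\delta$ small, and take the optimal
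pair from Lemma~\ref{LJ}, so that $\gamma\asymp x/n$. Fix a small
$\eps>0$. For $l\ge\eps n$, \eqref{tiltup} gives
$F(q,l)\le Cn^{-3/2}qe^{-\theta q}z^{-l}$. As $q/(e^{\gamma q}-1)$
decreases in $q$, \eqref{stop} shows that the part of \eqref{markov} with
$n-\tau\ge\eps n$ is at most
\[
 Cn^{-3/2}z^{-n}\frac{x(e^\gamma-1)}{e^{\gamma x}-1}
 \le Cn^{-3/2}\,\frac{x^2}n\,e^{-nJ(x/n)}.
\]
For $l<\eps n$ and $q>x$, \eqref{local} gives
$F(q,l)\le Cx^{-2}e^{-cx^2/(\eps n)}$. Also $\P(\tau<|\cT|)\le1/x$, since
$Q$ is a martingale. If $\eps$ is small enough, the rest of
\eqref{markov} is therefore at most $Cn^{-3/2}e^{-nJ(x/n)}$. Now divide
by \eqref{ptn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TW}(ii)]
Write the maximum in \eqref{J} as the maximum over $t\in[0,1]$ of
$(1-t)\Lambda(-\theta)+t\Lambda(\theta')$. The expression to be optimized
is then affine in $t$, and concave in $(\theta,\theta')$ on the convex
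set where it is finite. By the minimax theorem \cite{Fan},
$J(\alpha)=\min_{0\le t\le1}\psi(t)$, where $\psi$ is convex and lower
semicontinuous, and
\[
 \psi(t)=t\Lambda^*\Bigl(\frac\alpha t\Bigr)
 +(1-t)\Lambda^*\Bigl(-\frac\alpha{1-t}\Bigr),\qquad0<t<1.
\]
This function is finite on the interval
$U:=(\alpha/(k_+-1),\,1-\alpha)$ and infinite outside the corresponding
closed interval. So $J(\alpha)=\infty$ for $\alpha>1-1/k_+$, while
$J(\alpha)=\inf_U\psi$ for $0<\alpha<1-1/k_+$. In the latter range $J$ is
finite and convex, hence continuous. In view of (i), it suffices to show
that for each $t\in U$,
\begin{equation}\label{ldlow}
 \liminf n^{-1}\log\P\bigl(W(\cT)>\alpha n,\,|\cT|=n\bigr)\ge-\psi(t).
\end{equation}

Let $\mu:=1+\alpha/t\in(1,k_+)$. Fix a large integer $L$, a small
$\eps>0$, and $k\ge2$ with $p_k>0$, and put $s:=\alpha n\mu^{-L}$. Using
only degrees $0$ and $k$, we can prescribe the first generations so that
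the last of them has size in $[s,s+k]$ and the earlier ones have at most
$2s$ nodes in total. This has probability at least $e^{-Cs}$. Next
require each of the following $L$ generations to be between $\mu$ and
$\mu+\eps$ times as large as its predecessor. By Cram\'er's theorem
\cite[Theorem 2.2.3]{DZ}, a step from size $Z$ succeeds with probability
at least $\exp(-Z(\Lambda^*(\alpha/t)+o(1)))$.

We arrive at a generation of size $q>\alpha n$, preceded by $n-l$ nodes.
Since $\sum_{j\ge1}\alpha\mu^{-j}=t$, we have $q/n\to\alpha$ and
$l/n\to1-t$ if we let $n\to\infty$, then $\eps\to0$, and then
$L\to\infty$. Also $q\equiv l\pmod g$. The tree has exactly $n$ nodes with
conditional probability $F(q,l)$, which we bound by \eqref{tiltlow}.
Multiplying the three probabilities gives \eqref{ldlow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TW}(iii)]
Let $\lambda:=x^2/n\to\infty$ and $\eta:=x/n\to0$. Put
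\[
 G(y):=\frac{(1+|y-1|)^2}{2\gss},\qquad\Gamma:=\E e^{-\lambda G(Y/x)}.
\]
Call $i\le n$ \emph{big} if $\xi_i>1/\eta$, and let $N$ be the number of
big indices. Since $\E(\xi^2;\xi>1/\eta)\to0$, we have $\E Y=o(x)$ and
$\E N=o(\lambda)$. Hence
\begin{equation}\label{Gam}
 e^{-(2/\gss+o(1))\lambda}\le\Gamma\le e^{-\lambda/(2\gss)},\qquad
 \lambda^{-1}\log\P(N>\delta\lambda)\to-\infty
\end{equation}
for every $\delta>0$. We must show that
$\log\P(W(\ctn)>x)=\log\Gamma+o(\lambda)$.

Let $\zeta_i:=0$ if $i$ is big, and $\zeta_i:=\xi_i-1$ otherwise, and
write $\zeta(A):=\sum_{i\in A}\zeta_i$. Given the big indices and their
values, the other $\zeta_i$ are independent copies of a variable $\zeta$
with $\E\zeta=o(\eta)$, $\E\zeta^2\to\gss$ and $|\eta\zeta|\le1$.
Moreover, $\eta\E|\zeta|^3\to0$ by dominated convergence. So, uniformly
for bounded real $\theta$,
\begin{equation}\label{mgf}
 \log\E e^{\theta\eta\zeta}=\bigl(\gss\theta^2/2+o(1)\bigr)\eta^2.
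\end{equation}
Fix a small $\eps>0$.

\emph{Upper bound.}
Cut $\{1,\dots,n\}$ into $K$ blocks of nearly equal length, with
$K>4/\eps^2$ fixed. By \eqref{mgf} and Doob's inequality, the partial
sums of the $\zeta_i$ in a given block leave $[-\eps x,\eps x]$ with
probability at most $\exp(-(\eps^2K/(2\gss)-o(1))\lambda)$. By
\eqref{ptn} and the Kolmogorov--Rogozin inequality, conditioning on
$\tS_n=-1$ increases the probability of an event that depends on at most
$2n/3$ steps by at most a constant factor. Thus, outside an event of
conditional probability $o(\Gamma)$, no block has such a partial sum, and
$N\le\eps\lambda\le\eps x$.

Suppose in addition that $W(\ctn)>x$. By \eqref{queue}, the steps
$\xi_i-1$ have sum at least $x$ on some cyclic interval $A$, and so at
most $-x$ on its complement. Let $\Delta(A):=\zeta(A)-\zeta(A^c)$. Then
$\Delta(A)\ge2x-Y$, while $\Delta(\emptyset)=1+Y-N$. Moving the endpoints
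to block boundaries, we find a union $A$ of blocks with
\[
 \Delta(A)\ge(v-5\eps)x,\qquad v:=\min(1+|Y/x-1|,\,2).
\]
Fix one of the $2^K$ possible sets $A$, and condition on the big indices
and their values, with $N\le\eps\lambda$. Tilt the other steps by
$e^{\theta\eta\zeta_i}$ on $A$ and by $e^{-\theta\eta\zeta_i}$ on $A^c$,
where $\theta:=v/\gss$. By \eqref{mgf} and the Kolmogorov--Rogozin
inequality for the tilted steps, the probability that
$\Delta(A)\ge(v-5\eps)x$ and $\tS_n=-1$ is at most
\[
 Cn^{-1/2}\exp\bigl(-\lambda(v^2/(2\gss)-C\eps-o(1))\bigr).
\]
Here $v^2/(2\gss)=\min(G(Y/x),2/\gss)$. Taking expectations and using
\eqref{ptn} and \eqref{Gam}, we get
$\P(W(\ctn)>x)\le e^{(C\eps+o(1))\lambda}\Gamma$.

\emph{Lower bound.}
We have $G\ge G(0)$ on $[2,\infty)$, and $\P(Y\le\eps x)\to1$. So for
large $n$ some $y$ in a fixed finite $\eps$-net of $[0,2]$ satisfies
\[
 \P(|Y/x-y|\le\eps)\ge e^{(G(y)-C\eps)\lambda}\,\Gamma.
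\]
By passing to subsequences we may keep $y$ fixed. By \eqref{Gam} we may
add the condition $N\le\eps^2\lambda$ to the event. Let $v:=(1-y)_+$,
$t:=\eps+v/(1+v)$ and $l:=\lfloor tn\rfloor$. Given $N$ and $Y$, all big
indices lie in $[1,l]$ with probability at least
$(t/2)^N\ge e^{-\eps\lambda}$. Hence, with probability at least
$e^{(G(y)-C\eps)\lambda}\Gamma$, there are at most $\eps^2\lambda$ big
indices in $[1,l]$ and their values have sum within $\eps x$ of $yx$. On
this event we impose three more conditions.

First, let $\zeta([1,l])/x\in(v+4\eps,v+5\eps)$. By \eqref{mgf} and the
G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, this has conditional
probability at least $\exp(-\lambda((v+4\eps)^2/(2\gss t)+o(1)))$. It
implies $\tS_l/x\in(y+v+2\eps,y+v+6\eps)$. Second, let the walk stay
within $\eps x$ of $\tS_l$ for the next $x$ steps; this has probability
$1-o(1)$. Third, let $\tS_n=-1$. By \eqref{tiltlow}, this has conditional
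probability at least
\[
 cn^{-1/2}\exp\Bigl(-\lambda\Bigl(\frac{(y+v+7\eps)^2}{2\gss(1-t)}
 +o(1)\Bigr)\Bigr).
\]
Since $y+v\ge1$, the walk exceeds $x$ at $x$ consecutive times, so the
corresponding tree has width greater than $x$ by \eqref{queue}. Finally,
\[
 \frac{(v+4\eps)^2}t+\frac{(y+v+7\eps)^2}{1-t}
 \le(1+v)\bigl(v+(y+v)^2\bigr)+C\eps=2\gss G(y)+C\eps.
\]
Dividing by $\P(\tS_n=-1)$ gives
$\P(W(\ctn)>x)\ge e^{-(C\eps+o(1))\lambda}\Gamma$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH}]
For $0<z\le1$, define
\[
 y=y(z):=\E z^{|\cT|}=zf(y),\qquad
 e_k:=\E\bigl(z^{|\cT|};\,H(\cT)\ge k\bigr),\qquad\rho:=zf'(y).
\]
Then $\rho$ is the generating function of a random variable $X$. It
counts one spine node of the size-biased tree used in \cite{ADJ},
together with the subtrees hanging from that node. Substituting $s=y(z)$
in \eqref{I},
\begin{equation}\label{I2}
 I(\alpha)=\sup_{0<z\le1}\{\log z-\alpha\log\rho(z)\}.
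\end{equation}

Write $\preceq$ for coefficientwise inequality of power series. We have
$e_0=y$ and $e_{k+1}=z(f(y)-f(y-e_k))$. Bonferroni's inequalities,
applied to the children of the root, give
$0\preceq\rho e_k-e_{k+1}\preceq\frac12zf''(y)e_k^2$. By iteration, for
$0\le b<h$,
\begin{equation}\label{bonf}
 0\preceq\rho^{h-b}e_b-e_h\preceq
 \tfrac12zf''(y)\,e_b^2\,\rho^{h-b-1}\sum_{i=0}^{h-b-1}\rho^i.
\end{equation}
In particular $\P(H(\cT)\ge h,|\cT|=n)\le z^{-n}\rho^h$, and so
\begin{equation}\label{crude}
 \P\bigl(H(\ctn)\ge h\bigr)\le Cn^{3/2}e^{-nI(h/n)}.
\end{equation}
We prove (ii) in three steps, with $\alpha:=h/n\le\alpha_0<1/k_-$ and
$\lambda:=h^2/n\to\infty$. Constants may depend on $\alpha_0$.

\emph{Step 1: a local limit theorem.}
The variable $X$ takes values in $g\mathbb Z$, and its least value is
$k_-$. By \eqref{dwass}, the local limit theorem and dominated
convergence,
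\begin{equation}\label{Xtail}
 \P(X=j)=\sum_{k\ge2}kp_kF(k-1,j-1)
 \sim\frac{g\sigma}{\sqrt{2\pi}}\,j^{-3/2}
\end{equation}
as $j\to\infty$ in $g\mathbb Z$. Let $z=e^{-t}$ and
$\P_t(X=j):=\P(X=j)z^j/\rho$. The mean $\E_tX$ decreases continuously
from $\infty$ to $k_-$. Choose $t$ so that $\E_tX=1/\alpha$; this $z$
attains the supremum in \eqref{I2}. Let $V:=\Var_tX$. As $t\to0$,
\eqref{Xtail} gives
\[
 1-\rho\sim\sigma\sqrt{2t},\qquad
 \E_tX^i\sim\frac\sigma{\sqrt{2\pi}}\,\Gamma(i-\tfrac12)\,t^{1/2-i}
 \quad(i=1,2,3).
\]
Thus, as $\alpha\to0$,
\begin{equation}\label{saddle}
 t\sim\gss\alpha^2/2,\qquad1-\rho\sim\gss\alpha,\qquad
 V\sim\sigma^{-2}\alpha^{-3},\qquad\E_tX^3\asymp\alpha^{-5}.
\end{equation}
This proves \eqref{small} for $I$. By continuity, the relations
\eqref{saddle} hold up to constant factors on all of $(0,\alpha_0]$,
where also $\rho\ge c$.

Let $\chi(\theta):=\E_te^{\mathrm i\theta X}$. For $|\theta|\le\pi/g$,
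\[
 1-|\chi(\theta)|^2\ge c\sum_j\P_t(X=k_-+gj)(1-\cos gj\theta)
 \ge c\min\bigl(\theta^2t^{-3/2},|\theta|^{1/2}\bigr).
\]
For the last inequality with $\theta$ small, use \eqref{Xtail} for $j$ of
order $\min(1/|\theta|,1/t)$; for other $\theta$, use two fixed
consecutive values of $j$. Put
$B:=\sqrt{hV}\asymp\lambda^{1/2}\alpha^{-2}$. Then
$|\chi(s/B)|^h\le\exp(-c\min(s^2,|s|^{1/2}))$ for $|s|\le\pi B/g$.
Further, $h\E_tX^3/B^3\asymp\lambda^{-1/2}\to0$, so Lyapunov's condition
holds. Let $\Sigma_{h'}$ be a sum of $h'\sim h$ independent copies of $X$
under $\P_t$. Fourier inversion and dominated convergence give, uniformly
in $j\in g\mathbb Z$,
\begin{equation}\label{llt}
 B\,\P_t(\Sigma_{h'}=j)=\frac g{\sqrt{2\pi}}
 e^{-(j-h'/\alpha)^2/(2B^2)}+o(1).
\end{equation}

\emph{Step 2: the size of $e_b$.}
Let $\beta_k:=\rho/e_{k+1}-1/e_k$, so that
\begin{equation}\label{recip}
 \frac{\rho^b}{e_b}=\frac1y+\sum_{k<b}\rho^k\beta_k.
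\end{equation}
By Taylor's formula, $\beta_k=zf''(y')e_k/(2e_{k+1})$ for some
$y'\in[y-e_k,y]$. By convexity, $e_{k+1}/e_k\ge z(f(y)-p_0)/y\ge c$.
Hence $0\le\beta_k\le C$. Since $e_k\le\P(H(\cT)\ge k)\to0$, we also have
$\beta_k\to\gss/2$ as $k\to\infty$ and $z\to1$. Taking $z=1$ in
\eqref{recip} gives the classical bound $e_b(1)\le C/b$. For $z<1$, the
right-hand side of \eqref{recip} converges as $b\to\infty$ to a
continuous function of $z$, which we call $1/K$. By \eqref{saddle},
$K\sim2\alpha$ as $\alpha\to0$. So $K\asymp\alpha$ on $(0,\alpha_0]$, and
\begin{equation}\label{eb}
 K\rho^b/e_b=1-O(\rho^b).
\end{equation}

\emph{Step 3: the coefficient of $z^n$.}
Let $b:=\lceil\lambda^{1/4}/\alpha\rceil$. Then $b=o(h)$,
$b/\alpha=o(B)$ and $\log(1/\rho^b)\asymp\lambda^{1/4}$, so
$e_b\sim K\rho^b$. Under $\P_t$, let $U$ be independent of the copies of
$X$, with generating function $s\mapsto e_b(zs)/e_b(z)$. Then
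$U\equiv1\pmod g$, and
\[
 \P_t(U\ge j)\le z^j\,e_b(1)/e_b(z)
 \le C\exp\bigl(-c\alpha^2j+C\lambda^{1/4}\bigr),
\]
so $U/B\to0$ in probability. By \eqref{llt}, the term of degree $n$ in
$\rho^{h-b}e_b$, evaluated at $z$, is
\[
 \rho^{h-b}e_b\,\P_t(\Sigma_{h-b}+U=n)
 \sim\frac{gK\rho^h}{\sqrt{2\pi}\,B}.
\]
The right-hand side of \eqref{bonf} is $\rho^{h-b-1}$ times a series with
non-negative coefficients. By \eqref{llt} and $f''\le\gss$, its term of
degree $n$ is at most
\[
 \frac CB\,\rho^{h-b-1}\frac{e_b^2}{1-\rho}
 \le\frac CB\,K\rho^{h+b}=o\bigl(K\rho^h/B\bigr).
\]
Hence $\P(H(\cT)\ge h,|\cT|=n)\sim gKe^{-nI(\alpha)}/\sqrt{2\pi hV}$.
Dividing by \eqref{ptn} proves (ii), with
\begin{equation}\label{kappa}
 \kappa(\alpha):=\sigma K\alpha^{-5/2}V^{-1/2}.
\end{equation}
By \eqref{saddle} and $K\sim2\alpha$, this tends to $2\gss$ as
$\alpha\to0$.

For $h\ge n/(2k_-)$, (i) follows from \eqref{crude}. For smaller $h$, the
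ratio of $\P(H(\ctn)\ge h)$ to $(1+h^2/n)e^{-nI(h/n)}$ is bounded. Indeed,
it is bounded by (ii) along any sequence with $h^2/n\to\infty$, and by
\eqref{small} along any sequence with $h^2/n=O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cbest}]
For $c_1<c_W$ and $c_2<c_H$, part (i) of each theorem gives \eqref{adj}.
(Replacing $x$ by $x-1$ costs a constant factor, since we may assume
$x\le n$.) If $c_1>c_W$, then $J(\alpha)<c_1\alpha^2$ for some $\alpha$.
We saw that $J=\infty$ beyond $1-1/k_+$, and $J$ is increasing, so we may
take $\alpha<1-1/k_+$. Theorem~\ref{TW}(ii) then contradicts \eqref{adj}.
The height is treated in the same way, since $I=\infty$ beyond $1/k_-$ by
\eqref{I2} and $X\ge k_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TD}]
Lemmas \ref{Lconc} and \ref{Lorbit} give $\E N_{\hd}\le C\ell$. The first
inequality in \eqref{sandwich} is therefore Lemma~\ref{Lspine} with
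$k=\hd$ and $L=\lceil C\ell\rceil$. The second is part of
Lemma~\ref{Lcode}.

By \eqref{rlow},
\begin{equation}\label{decay}
 u_{k+1}\le(1-c/\ell)u_k\qquad\text{as long as }u_k\ge1/\nu.
\end{equation}
On $\cE_t$, Lemma~\ref{Lorbit} thus gives $\hd\le H+C\ell\log(2t)$. For
large $s$, choosing $t=e^{c's}$ with $c'$ small proves \eqref{left}; for
bounded $s$ it is trivial.

Lemma~\ref{Lconc} and \eqref{rlow} give $\pi_h\le Ce^{-ch/\ell}$, and
$\E|H-\hd|\le C\ell$ follows. Lastly, a union bound over pairs of
positions gives $1-\pi_h\le\binom h2\nu^2/(m(m-1))\le h^2/\ell^2$. Since
$\pi_1=1$, this shows that $\E H\ge c\ell$. Together with
$\E H\ge\hd-C\ell$, it gives $\E H\asymp\hd+\ell$.
\end{proof}

\begin{remark}\label{RBR}
In our notation, the location term in the bound of \cite{BR} is of order
$\ell+D$, where $D:=\int_\ell^m\mathrm dj/r(j)$. A step of the iteration
from $j$ to $a(j)$ with $r(j)\le j/2$ contributes at most $4$ to $D$,
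since $r(j/2)\ge r(j)/4$. The range where $r(j)>j/2$ contributes at most
$2\log n$, and the step that leaves this range contributes at most $4$
more. Hence $D\le C(\hd+\log n)$, and Theorem~\ref{TD} gives
$\E H(\ctd)\ge c(\ell+D)-C\log n$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{CWH}]
Paths are trivial, so let $\nu>0$. Order the nodes by independent uniform
variables $U_i$, and let $B(t):=\sum_i(d_i-1)(\one_{U_i\le t}-t)$. The
walk with steps $d_i-1$ in this order takes the values $B(t)-t$. By
Section~\ref{Sprel}, $W\le2\sup_t|B(t)|+2$. The process $B(t)/(1-t)$ is a
martingale on $[0,1/2]$, and its final value is $\sum_i\pm(d_i-1)$ with
independent fair signs. The interval $[1/2,1]$ is symmetric. For
$0<u\le1$ and $s\ge0$, Doob's inequality gives
\begin{equation}\label{wd}
 \P(W\ge s/u)\le Ce^{-s/2}\prod_i\cosh\bigl(u(d_i-1)\bigr)
 \le Ce^{-s/2+Cr(mu)}.
\end{equation}
Here we used \eqref{rsize} and the fact that there are
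$1+\sum_i(d_i-1)_+$ leaves.

Let $H':=(H-\hd-C\ell-1)_+$, with $C$ as in \eqref{sandwich}. By
Lemma~\ref{Lconc}, $\P(H'>mu)\le Ce^{-cr(mu)}$. By \eqref{decay},
$\hd\le C\ell\log n$. Thus
\[
 WH\le C(W/\nu)\,n\log n+WH'.
\]
Taking $u=1/\nu$ in \eqref{wd} gives $\P(W/\nu\ge s)\le Ce^{-s/2}$. For
the second term, let $s>0$, and let $u$ be the largest number in $(0,1]$
with $r(mu)\le\eps s$, where $\eps$ is a small absolute constant. Then
\[
 \P(WH'>sm)\le\P(W>s/u)+\P(H'>mu)\le Ce^{-cs},
\]
because either $r(mu)=\eps s$, or $u=1$ and the last probability is zero.
\end{proof}

\end{document}
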